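\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Com}{Com}

\begin{document}

\title[Kazama--Suzuki duality in all ranks]{Kazama--Suzuki duality between $\W_k(\fsl_m,f_{\rm sub})$ and $\W_\ell(\fsl(1|n),f_{\rm pr})$ in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
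For all $m,n\ge2$ and all noncritical levels, we determine when the simple subregular $\W$-algebra $\W_k(\fsl_m,f_{\rm sub})$ and the simple principal $\W$-superalgebra $\W_\ell(\fsl(1|n),f_{\rm pr})$ are in Kazama--Suzuki duality. Adamovi\'c and Kontrec treated the case $(m,n)=(4,2)$. We prove their conjecture for $m=n+2$ and find infinitely many further families. The main tool is a formula for the correlation functions of the charged generators in terms of an integral of the Calogero system.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Kazama--Suzuki duality.} The coset construction of Kazama and Suzuki \cite{KS} and its inverse \cite{FST} relate $L_s(\fsl_2)$ to the $N=2$ superconformal vertex algebra $L^{N=2}_c$. The vertex algebraic form of this relation is due to Adamovi\'c \cite{A}. It was extended to higher rank by Creutzig, Genra and Nakatsuka \cite{CGN}. For $m,n\ge2$ put
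\[
U_{m,\psi}=\W_k(\fsl_m,f_{\rm sub}),\quad \psi=k+m,\qquad
V_{n,\chi}=\W_\ell(\fsl(1|n),f_{\rm pr}),\quad \chi=\ell+n-1.
\]
The levels are always noncritical, that is, $\psi,\chi\ne0$. Each of these simple algebras has a distinguished Heisenberg field $J$.

Let $\F_d$ be the lattice vertex superalgebra of $\Z\varphi$, where $\langle\varphi,\varphi\rangle=d$. Following \cite{AK}, we call $X'$ a \emph{Kazama--Suzuki (KS) dual} of $X$ if
\begin{equation}\label{KS}
X'\cong\Com(M_{H_1}(1),X\otimes\F_1),\qquad X\cong\Com(M_{H_2}(1),X'\otimes\F_{-1}).
\end{equation}
It is part of our definition that the Heisenberg subalgebras are diagonal, as they are in all the dualities of \cite{AK,CGN}: each $H_i$ is a vector of nonzero level in $\C J+\C\varphi$. The slopes of the $H_i$ are arbitrary, and the isomorphisms need not preserve gradings or generators. Two algebras are \emph{in KS duality} if one is a KS dual of the other. By \cite{CGN}, $V_{n,1/\psi}$ is a KS dual of $U_{n,\psi}$.

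\medskip
{\bf Classifying Kazama--Suzuki dualities.} Adamovi\'c and Kontrec \cite{AK} compared $\W_k(\fsl_4,f_{\rm sub})$ with $V_{2,\chi}=L^{N=2}_{c}$, $c=3-6\chi$. They showed that duality occurs for $(k,c)=(-1,-15)$ and $(-\frac73,1)$, and conjectured that the first case extends to all ranks. We solve the classification problem for all $(m,n)$. Consider three families of parameters:
\begin{itemize}
\item[(A)] $m-n$ is even and nonzero, and $\psi=\chi=\frac{m-n+1}{m-n-1}$;
\item[(B)] $m$ and $n$ are odd, $\psi=\frac m{m-2}$ and $\chi=\frac{n-2}n$;
\item[(C)] $m$ and $n$ are even, $\psi=\frac{m+1}{m-1}$ and $\chi=\frac{n-1}{n+1}$.
\end{itemize}
We also need three sets of pairs $(m,\psi)$:
\begin{gather*}
\E_0=\{(m,\tfrac m{m-1})\mid m\ge2\},\qquad \E_2=\{(m,\tfrac m{m-2})\mid m\ge6\text{ even}\},\\
\E_1=\{(m,\tfrac{m-1}{m-2})\mid m\ge3\}\cup\{(m,\tfrac{m+1}{m-1})\mid m\ge3\text{ odd}\}.
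\end{gather*}

\begin{Theorem}\label{main}
Let $m,n\ge2$. The algebras $U_{m,\psi}$ and $V_{n,\chi}$ are in KS duality if and only if one of the following holds.
\begin{enumerate}
\item $m=n$ and $\psi\chi=1$.
\item The parameters satisfy {\rm(A)} or {\rm(B)}, and $|m-n-1|$ is a perfect square.
\item The parameters satisfy {\rm(C)}, and $a=\min(m,n+1)$, $b=\max(m,n+1)$ satisfy
\[
b=ap_1^2+q_1^2,\qquad a=bp_2^2-q_2^2
\]
for some integers with $\gcd(p_1,q_1)=\gcd(p_2,q_2)=1$.
\item The pairs $(m,\psi)$ and $(n,1/\chi)$ lie in the same set $\E_i$. In this case $U_{m,\psi}\cong V_{n,\chi}$.
\end{enumerate}
\end{Theorem}

Taking $m=n+2$ in (A) gives $\psi=\chi=3$. This proves \cite[Conjecture~1.2]{AK}.

\begin{Corollary}
For every $n\ge2$, $\W_{1-n}(\fsl_{n+2},f_{\rm sub})$ is a KS dual of $\W_{4-n}(\fsl(1|n),f_{\rm pr})$.
\end{Corollary}

For $(m,n)=(4,2)$, cases (2) and (3) are the two dualities of \cite{AK}. Case (4) adds only $(k,c)=(-\frac83,0)$, where both algebras are $\C$. There are many dualities outside the conjectured family. For instance, (2) pairs $L^{N=2}_{c=-13/3}$ with $\W_{-97/9}(\fsl_{12},f_{\rm sub})$. Case (3) pairs $L_1(\fsl_2)$ with $V_{18,17/19}$, because $19=2\cdot3^2+1^2$ and $2=19\cdot3^2-13^2$.

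\medskip
{\bf Constructing the dualities.} The arithmetic conditions above come only from the use of $\F_{\pm1}$. With other rank one lattices, every member of the three families gives a pair of mutually inverse coset constructions.

\begin{Theorem}\label{duality}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}, and write $m-n-1=dq^2$ with $d\in\Z$ and $q\in\Z_{>0}$. Then
\[
U_{m,\psi}\cong\Com(M_{dqJ-\varphi}(1),V_{n,\chi}\otimes\F_d),\qquad
V_{n,\chi}\cong\Com(M_{dqJ+\varphi}(1),U_{m,\psi}\otimes\F_{-d}).
\]
Both isomorphisms send the charged generators $G^\pm$ to multiples of $G^\pm\otimes e^{\pm q\varphi}$.
\end{Theorem}

The construction in \cite{AK} uses the full operator product expansions for $\fsl_4$. We use correlation functions instead. Theorem~\ref{corr} expresses all correlation functions of $G^\pm\in U_{m,\psi}$ through the $m$th power of a differential operator $\M$. This operator depends on $\theta=1/(1-\psi)$ only through $\theta(\theta-1)$, and the new dualities come from the symmetry $\theta\mapsto1-\theta$. Our starting point is the free field realization of Feigin and Semikhatov \cite{FS}. That expectation values of Miura operators are Calogero Hamiltonians was observed by Gaiotto and Rap\v c\'ak \cite{GR}; see also \cite[Section~8.3]{GRZ}. Coincidences between the Heisenberg cosets of these algebras can be read off from the truncation curves of \cite{L,CL}, and they motivated the conjecture in \cite{AK}. A duality requires an identification of the full algebras.

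\medskip
{\bf Setup.}
\begin{itemize}
\item We write $Y(x,z)=x(z)=\sum_i x_{(i)}z^{-i-1}$. The \emph{level} of a Heisenberg vector $H$ is the scalar $H_{(1)}H$.
\item $M_H(1)$ is the Heisenberg vertex algebra generated by $H$. Its Fock module with $H_{(0)}=a$ is $M_H(1,a)$.
\item $\langle x\rangle$ is the coefficient of $\one$ in $x$. A product of fields inside $\langle\ \rangle$ is applied to $\one$.
\item $(\theta)_m=\theta(\theta+1)\cdots(\theta+m-1)$, and $e_a$ is the $a$th elementary symmetric polynomial.
\end{itemize}

\section{Preliminaries}

\subsection{Vertex operators}
Let
\[
\Psi_N=\det\Bigl(\frac1{z_i-w_j}\Bigr)_{i,j=1}^N=\frac{\prod_{i<j}(z_i-z_j)(w_j-w_i)}{\prod_{i,j}(z_i-w_j)}.
\]
If $u$ is a Heisenberg vector of level $\lambda\in\C$, the vertex operators $e^{\pm u}(z)$ between Fock modules satisfy
\begin{equation}\label{vo}
\langle e^u(z_1)e^{-u}(w_1)\cdots e^u(z_N)e^{-u}(w_N)\rangle=\Psi_N^\lambda .
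\end{equation}

\subsection{Heisenberg cosets}\label{cosets}
Let $X$ be a simple conformal vertex superalgebra with a primary Heisenberg vector $J$ of level $\kappa\ne0$. Assume that $J_{(0)}$ is diagonalizable with integer eigenvalues, called charges. Assume also that the weights in each charge space $X^a$ are bounded below, and that $X^0$ is spanned by $\one$, $J$ and vectors of weight at least $2$.

Then $X^a=\Omega^a\otimes M_J(1,a)$, and $L^\perp=L-\frac1{2\kappa}{:}JJ{:}$ acts on each $\Omega^a$. For $x\in\Omega^a$ we have the usual $Z$-operators (see \cite{Li2,CKLR}):
\begin{equation}\label{Zop}
Y(x,z)=Z(x,z)\otimes e^{aJ/\kappa}(z),\qquad \partial_zZ(x,z)=Z(L^\perp_{-1}x,z).
\end{equation}

\begin{Definition}
We call $X$ \emph{neutral} if $X=X^0$. We call $X$ \emph{charged} if it is generated by vectors $G^\pm$ which span the lowest weight spaces of $X^{\pm1}$, have the same parity and the same weight $\Delta$, and satisfy $\langle G^-(z)G^+(w)\rangle=(z-w)^{-2\Delta}$. The \emph{correlation functions} of a charged algebra are the rational functions
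\[
C_N^X=\langle G^-(z_1)G^+(w_1)\cdots G^-(z_N)G^+(w_N)\rangle .
\]
\end{Definition}

If $X$ is charged, simplicity gives $X^a\ne0$ for all $a$. Let $\epsilon_X(a)$ be the lowest weight of $X^a$, and let
\[
\delta_X(a)=\epsilon_X(a)-\frac{a^2}{2\kappa}
\]
be the corresponding eigenvalue of $L_0^\perp$.

Let $X$ be neutral or charged, and let $H\in\C J+\C\varphi$ have nonzero level. Let $J'$ span the orthogonal complement of $H$ in this plane. The commutant $K=\Com(M_H(1),X\otimes\F_d)$ is simple (see \cite{CKLR,CGN}). It is the sum of the Fock modules for $J'$ generated by the spaces $\Omega^a\otimes e^{b\varphi}$ with $(a,b)\in\Gamma$. Here $\Gamma\subset\Z^2$ is the kernel of the linear form defined by $H_{(0)}$. There are three possibilities.
\begin{itemize}
\item[(i)] $\Gamma=\Z(0,1)$. Then $K\cong\Omega^0\otimes\F_d$.
\item[(ii)] $\Gamma=0$, or $X$ is neutral and (i) fails. Then $K\cong X^0$ is neutral.
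\item[(iii)] $X$ is charged and $\Gamma=\Z(p,q)$ with $p\ge1$ and $\gcd(p,q)=1$. We normalize $J'$ so that $(p,q)$ has charge $1$. Then $\delta_K(a)=\delta_X(pa)$.
\end{itemize}

\begin{Lemma}\label{twist}
\begin{enumerate}
\item Let $X$ be charged, let $e=dq^2$, and assume $1+e\kappa\ne0$. Then $K=\Com(M_{dqJ-\varphi}(1),X\otimes\F_d)$ is charged. Up to sign its generators are $G^\pm\otimes e^{\pm q\varphi}$, and
\[
C_N^K=\Psi_N^e\,C_N^X,\qquad \kappa_K^{-1}=\kappa^{-1}+e.
\]
\item Suppose that two charged algebras have the same correlation functions and generators of the same parity. Then there is an isomorphism between them which matches the generators.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The level of $dqJ-\varphi$ is $d(1+e\kappa)$. We have $\Gamma=\Z(1,q)$ and $J'=(J+q\kappa\varphi)/(1+e\kappa)$, which gives $\kappa_K$. The formula for $C_N^K$ follows from \eqref{vo}.

It remains to prove generation. Write $\widetilde G^\pm$ for the proposed generators. The neutral vector of weight one in $\widetilde G^-(z)\widetilde G^+$ is nonzero, as one sees by applying $J'_{(1)}$. So the subalgebra generated by $\widetilde G^\pm$ contains $J'$. It therefore corresponds to the smallest subspace of $\bigoplus_a\Omega^a$ that contains $\one$ and is stable under the coefficients of the $Z$-operators of $\widetilde G^\pm$. On each $\Omega^a$ these operators agree with those of $G^\pm$, up to a nonzero scalar and a power of $z$. Since $G^\pm$ generate $X$, this subspace is all of $\bigoplus_a\Omega^a$.

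(2) Let $D\subset X\oplus X'$ be the subalgebra generated by the two pairs of corresponding generators. It maps onto both summands. By locality and conservation of charge, $\langle x\rangle=\langle x'\rangle$ for all $(x,x')\in D$. Hence $\{x\mid(x,0)\in D\}$ is an ideal of $X$ which does not contain $\one$, so it is zero. The same holds for $X'$. Thus $D$ is the graph of an isomorphism.
\end{proof}

\subsection{Subregular $\W$-algebras}
Put $t=\psi-1$ and $\theta=-1/t$, with $\theta=\infty$ if $t=0$. The universal algebra $\W^k=\W^k(\fsl_m,f_{\rm sub})$ is purely even. It is freely generated by vectors $G^\pm$ of weight $m/2$ and charge $\pm1$, together with one vector of charge zero in each weight $1,\dots,m-1$ \cite{KW}. The level of $J$ is
\[
\kappa=\frac{(m-1)t-1}{m}=t-\frac{t+1}m .
\]
The simple quotient $U_{m,\psi}$ carries a nondegenerate invariant bilinear form \cite{Li}, which pairs opposite charges. If $\kappa=0$, then the central charge vanishes too and $U_{m,\psi}=\C$ (see \cite[Theorem~6.2]{AMP}).

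We use the realization of \cite{FS,G1}, in the form given in \cite[Sections~2 and~3]{GK}. Take Heisenberg vectors $y,x_1,\dots,x_m$ with
\begin{equation}\label{gram}
(y,y)=0,\qquad (x_i,y)=1,\qquad (x_i,x_j)=\psi\delta_{ij}-t .
\end{equation}
(In the notation of \cite{GK}, $y=Y$ and $x_i=Q+A_1+\dots+A_{i-1}$.) View the Heisenberg vertex algebra $\mathcal H$ that they generate as a ring of differential polynomials. At every level, $\W^k$ embeds in $\bigoplus_{a\in\Z}\mathcal He^{ay}$, with
\begin{equation}\label{FS}
G^+=e^y,\qquad G^-=\bigl[(t\partial+x_m)\cdots(t\partial+x_1)1\bigr]e^{-y},\qquad J=\kappa y+\frac1m\sum_ix_i .
\end{equation}
Since $(G^+)^a=e^{ay}$ and $(t\partial_z+a/z)z^{-i}=(a-it)z^{-i-1}$, we recover the following formula (cf.\ \cite{Feh}):
\begin{equation}\label{norm}
G^-_{(m-1)}(G^+)^a=\prod_{i=0}^{m-1}(a-it)\,(G^+)^{a-1}.
\end{equation}

Define the \emph{symbol} $\sigma\colon\mathcal H\to\C[x_1,\dots,x_m]$ by setting $y$ and all derivatives equal to zero. It is multiplicative on normally ordered products. The following argument is that of \cite[Section~3]{GK}.
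\begin{itemize}
\item[$(*)$] Let $S_1,\dots,S_r\in\W^k$, $r<m$, have charge zero, weights $1,\dots,r$ and algebraically independent symbols. Then they can serve as the strong generators of charge zero in these weights.
\end{itemize}
Indeed, by induction $S_a$ is a multiple of the old generator plus a normally ordered differential polynomial in $S_1,\dots,S_{a-1}$. Taking symbols shows that the multiple is nonzero.

\begin{Lemma}\label{charged}
If $t=1/j$ for some $j\in\{1,\dots,m-1\}$, then $U_{m,\psi}$ is neutral or equal to $\C$. Otherwise it is charged, after rescaling $G^-$.
\end{Lemma}

\begin{proof}
By \eqref{norm}, the pairing of $G^-$ with $G^+$ is $\prod_{i=0}^{m-1}(1-it)$. If it vanishes, then $G^\pm=0$ in $U_{m,\psi}$, which gives the first claim.

Suppose it does not vanish. Up to a factor of symbol $1$, the operator $e^y(z)$ acts on $\mathcal He^{-y}$ by the substitution $\partial^lx_i\mapsto\partial^lx_i-l!\,z^{-l-1}$. Hence $\sigma(G^+(z)G^-)=\prod_i(x_i-t\partial_z-z^{-1})\cdot1$, and so
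\[
\sigma\bigl(G^+_{(m-a-1)}G^-\bigr)=e_a(x_1,\dots,x_m)\prod_{i=0}^{m-a-1}(it-1),\qquad 1\le a\le m-1 .
\]
By $(*)$, the vectors $G^\pm$ generate $\W^k$.
\end{proof}

From now on we count $\C$ as neutral.

\subsection{Principal $\W$-superalgebras}
The theorem of \cite{CGN} states that, at all noncritical levels,
\begin{equation}\label{CGN}
V_{n,\chi}\cong\Com(M_{J-\varphi}(1),U_{n,1/\chi}\otimes\F_1),
\end{equation}
and that $U_{n,1/\chi}$ is in turn a diagonal coset of $V_{n,\chi}\otimes\F_{-1}$. The conformal vector and the Heisenberg field of $V_{n,\chi}$ are those of the coset \eqref{CGN}. Write $U'=U_{n,1/\chi}$. If $U'$ is neutral, then $V_{n,\chi}\cong U'$. Otherwise $V_{n,\chi}$ is charged, with odd generators of weight $\frac{n+1}2$, and
\begin{equation}\label{VU}
C_N^{V_{n,\chi}}=\Psi_N\,C_N^{U'},\qquad \kappa_{V_{n,\chi}}^{-1}=\kappa_{U'}^{-1}+1,\qquad \delta_{V_{n,\chi}}=\delta_{U'} .
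\end{equation}

The next lemma lets us assume that isomorphisms preserve gradings. It is proved in Appendix~\ref{appA}.

\begin{Lemma}\label{grading}
Let $X\ne\C$ be one of the algebras $U_{m,\psi}$, $V_{n,\chi}$, with its conformal vector $L$. Let $L'$ be another conformal vector, with $L_0'$ diagonalizable. Let $J'$ be an even Heisenberg vector of nonzero level which is primary of weight one for $L'$. Then some automorphism of $X$ sends $L'$ to $L$ and $J'$ into $\C J$.
\end{Lemma}

\section{Correlation functions of $\W_k(\fsl_m,f_{\rm sub})$}

Define the differential operator
\[
\M=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}\frac{\theta(\theta-1)}{(z_i-z_j)^2}\prod_{l\text{ unmatched}}\partial_{z_l},
\]
where $\pi$ runs over the partial matchings of $\{1,\dots,N\}$. This is the integral of order $N$ of the rational Calogero system. For $m\ge0$ and $(\theta)_m\ne0$, put
\begin{equation}\label{Cdef}
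C_N^{m,\theta}=\bigl((-1)^m(\theta)_m\bigr)^{-N}\,\Psi_N^{-\theta}\,\M^m\bigl(\Psi_N^\theta\bigr).
\end{equation}

\begin{Theorem}\label{corr}
If $U_{m,\psi}$ is charged and $\psi\ne1$, its correlation functions are the $C_N^{m,\theta}$. Moreover, $C_N^{1,\theta}$ does not depend on $\theta$.
\end{Theorem}

\begin{proof}
Take mutually orthogonal Heisenberg vectors $b_1,\dots,b_m,u,v$. Give each $b_a$ level $\theta(\theta-1)$, give $u$ level $\theta$, and give $v$ level $-\theta$. Then $x_a=t(b_a+u)$ and $y=-u-v$ satisfy \eqref{gram}. Since $\partial_ze^u(z)={:}u(z)e^u(z){:}$, the fields \eqref{FS} become
\[
G^+(w)=e^{-v}(w)e^{-u}(w),\qquad
G^-(z)=t^m\,e^v(z)\,(\partial_z+b_m(z))\cdots(\partial_z+b_1(z))\,e^u(z).
\]
We take the vacuum expectation value in one Fock space at a time. By \eqref{vo}, the space of $v$ contributes $\Psi_N^{-\theta}$ and the space of $u$ contributes $\Psi_N^\theta$. The latter is acted on by the expectation value of the differential operators.

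The operators $\partial_{z_i}+b_a(z_i)$ and $\partial_{z_j}+b_{a'}(z_j)$ commute when $i\ne j$ and $a\ne a'$. So we may collect the factors with the same $a$. By Wick's theorem, $\langle\prod_i(\partial_{z_i}+b_a(z_i))\rangle=\M$ for each $a$. The unnormalized correlation function is therefore $t^{mN}\Psi_N^{-\theta}\M^m(\Psi_N^\theta)$. For $N=1$ this equals $(-t)^m(\theta)_m(z-w)^{-m}$, which gives the normalization in \eqref{Cdef}.

The computation applies equally to the fields \eqref{FS} with $m=1$. In that case neither \eqref{gram} nor $G^\pm$ involves $t$. This proves the last claim.
\end{proof}

For $N=2$ put
\[
A=\frac1{(z_1-w_1)(z_2-w_2)},\qquad B=\frac1{(z_1-w_2)(z_2-w_1)},\qquad \zeta=\frac BA,
\]
so that $\Psi_2=A(1-\zeta)$. For $(\theta)_m\ne0$ define
\[
P_{m,\theta}(\zeta)=\sum_{j=0}^m\binom mj\frac{(\theta)_j(\theta)_{m-j}}{(\theta)_m}\,\zeta^j={}_2F_1(-m,\theta;1-m-\theta;\zeta),
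\]
and set $P_{m,\infty}=(1+\zeta)^m$.

\begin{Proposition}\label{fourpoint}
If $U_{m,\psi}$ is charged, its function $C_2$ equals $A^mP_{m,\theta}(\zeta)$. Moreover,
\begin{equation}\label{slope}
P_{m,\theta}'(0)=\frac{m\theta}{\theta+m-1}=-\frac1\kappa .
\end{equation}
\end{Proposition}

\begin{proof}
The unnormalized correlation functions are polynomial in $t$, so we may assume $t\ne0$. By M\"obius covariance, $C_2/A^m$ is a function of the cross ratio $\zeta$. It is therefore enough to compare leading terms for $w_1=0$ and $w_2=w\to\infty$. Put $\eta=z_1z_2$ and
\[
R=(1-z_1/w)^{-\theta}(1-z_2/w)^{-\theta}=\sum_{l\ge0}g_l(z_1,z_2)w^{-l},\qquad
g_l=\sum_j\frac{(\theta)_j(\theta)_{l-j}}{j!\,(l-j)!}z_1^jz_2^{l-j}.
\]
Up to a factor independent of $z$, we have $\Psi_2^\theta=(z_1-z_2)^\theta\eta^{-\theta}R$. Also
\[
\mathcal D:=(z_1-z_2)^{-\theta}\circ\M\circ(z_1-z_2)^\theta=\partial_1\partial_2-\theta\,\frac{\partial_1-\partial_2}{z_1-z_2}.
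\]
Direct differentiation gives $\mathcal DR=0$, so $\mathcal Dg_l=0$. The Leibniz rule then gives $\mathcal D(\eta^cg_l)=c(c+l+\theta)\eta^{c-1}g_l$. Therefore
\[
\mathcal D^m(\eta^{-\theta}g_l)=(-1)^m(\theta)_m\,l(l-1)\cdots(l-m+1)\,\eta^{-\theta-m}g_l .
\]
The leading term of $\Psi_2^{-\theta}\M^m(\Psi_2^\theta)$ is thus $(\theta)_m\,m!\,(-w\eta)^{-m}g_m(z_1,z_2)$. Since $A\sim-1/(wz_1)$ and $B\sim-1/(wz_2)$, this is also the leading term of $(\theta)_m\,m!\,g_m(A,B)$. Dividing by $(\theta)_m^2$ gives the first claim. Formula \eqref{slope} is immediate from the definitions.
\end{proof}

\section{Classification of Kazama--Suzuki dualities}

In this section we prove that the conditions of Theorem~\ref{main} are necessary.

\subsection{Coincidences between four-point functions}

\begin{Proposition}\label{coincide}
Let $U_{m,\psi}$ and $V_{n,\chi}$ be charged, and assume that $C_2^{U_{m,\psi}}=\Psi_2^{m-n-1}C_2^{V_{n,\chi}}$. Then either $m=n$ and $\psi\chi=1$, or one of {\rm(A)}, {\rm(B)}, {\rm(C)} holds.
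\end{Proposition}

\begin{proof}
Let $\theta'$ be the parameter of $U_{n,1/\chi}$. By \eqref{VU} and Proposition~\ref{fourpoint}, the hypothesis reads $P_{m,\theta}=(1-\zeta)^{m-n}P_{n,\theta'}$.

Suppose that $P_{m,\theta}$ has a zero of order $r\ge1$ at $\zeta=1$. Then $\theta\ne\infty$. The exponents of the hypergeometric equation at $\zeta=1$ are $0$ and $1-2\theta$, so $r=1-2\theta$, and $r\le m$. If $r$ were odd, we would have $(\theta)_m=0$. So $r$ is even, and $\psi=\frac{r+1}{r-1}$. Euler's transformation of ${}_2F_1$ gives
\[
P_{m,\theta}=(1-\zeta)^rP_{m-r,1-\theta}.
\]
The last polynomial has positive coefficients, so it does not vanish at $1$. In this case put $(\bar m,\bar\theta)=(m-r,1-\theta)$ and call $(m,\theta)$ reducible. Otherwise put $(\bar m,\bar\theta)=(m,\theta)$. Define $(\bar n,\bar\theta')$ in the same way.

Removing the zeros at $1$, we obtain $P_{\bar m,\bar\theta}=P_{\bar n,\bar\theta'}$. Comparing degrees gives $\bar m=\bar n$. If this number is $0$, both pairs are reducible and we get (C). If it is $1$, we get (B).

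If $\bar m\ge2$, then $\bar\theta=\bar\theta'$, because $\bar m\bar\theta/(\bar\theta+\bar m-1)$ is an injective function of $\bar\theta\in\C\cup\{\infty\}$. If both pairs or neither are reducible, it follows that $(m,\theta)=(n,\theta')$. If exactly one is reducible, we get (A), since $\theta\mapsto1-\theta$ corresponds to $\psi\mapsto1/\psi$.
\end{proof}

\subsection{Lowest weights}
The next proposition controls the cosets of type (iii) with $p>1$. The levels in part (1) are the rational ones, at which the Heisenberg algebra is known to extend to a lattice vertex algebra \cite{CL}. We include a short proof of what we need.

\begin{Proposition}\label{weights}
Let $X=U_{m,\psi}$ be charged.
\begin{enumerate}
\item Suppose that $t=\frac{s+1}{m-1}$ with $s\in\Z_{>0}$ and $\gcd(s+1,m-1)=1$. Then $\delta_X$ has period $s$, and $\delta_X(a)=\frac{ma(s-a)}{2s}$ for $0\le a\le s$. If $s=1$, then $C_N^X=\Psi_N^m$ and $X\cong\F_m$.
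\item In all other cases, $|\delta_X(a)|\to\infty$ as $a\to\infty$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Here $\kappa=s/m$. By \eqref{norm}, $(G^\pm)^a\ne0$ for $a\le s$. So $\epsilon_X(a)=am/2$ in this range, which gives the formula for $\delta_X$.

Put $x^\pm=(G^\pm)^s$, so that $L^\perp_0x^\pm=0$. By the PBW theorem, the subspace of $X^{\pm s}$ of weight $\frac{sm}2+1$ is spanned by $\partial x^\pm$ and $J_{(-1)}x^\pm$. Its intersection with $\Omega^{\pm s}$ is therefore spanned by $L^\perp_{-1}x^\pm$. These two vectors pair to zero, because $L_1^\perp L^\perp_{-1}x^\pm=2L_0^\perp x^\pm=0$. Hence $L^\perp_{-1}x^\pm=0$.

By \eqref{Zop}, the operators $Z(x^\pm,z)\colon\Omega^a\to\Omega^{a\pm s}$ are independent of $z$ and commute with $L_0^\perp$. They are injective, since $Y(x,z)x'\ne0$ for nonzero $x,x'$ in a simple vertex algebra. So $\delta_X(a+s)=\delta_X(a)$.

If $s=1$, then \eqref{Zop} and \eqref{vo} show that $C_N^X$ is a constant multiple of $\Psi_N^m$. Letting $z_N\to w_N$ shows by induction that the constant is $1$. As $m$ is even, Lemma~\ref{twist}(2) gives $X\cong\F_m$.

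(2) Suppose first that $it\notin\Z_{>0}$ for $1\le i\le m-1$. Then \eqref{norm} gives $\delta_X(a)=\frac{am}2-\frac{a^2}{2\kappa}$ for all $a\ge0$, and the claim follows.

Otherwise $t=(s+1)/i$ in lowest terms, with $s\ge1$ and $i<m-1$. Part (1) applies to $X_0=U_{i+1,\psi}$. Let $\kappa_0$ be the level of its Heisenberg field, so that $\kappa>\kappa_0>0$.

We claim that the order of vanishing of $C_N^X$ at $w_1=\dots=w_N=0$ is $\epsilon_X(N)-\frac{Nm}2$. The Taylor coefficients of degree $l$ are multiples of the functions $\langle G^-(z_1)\cdots G^-(z_N)x\rangle$, where $x$ is a monomial of weight $\frac{Nm}2+l$ in $N$ creation modes of $G^+$. So the order is at least the stated number. Now order the PBW monomials with the modes of $G^+$ on the right. This shows that the lowest weight space of $X^N$ is spanned by monomials in the modes of $G^+$ alone. The same holds for $X^{-N}$ and $G^-$. These two spaces are paired nondegenerately, which proves the claim. The claim holds for $X_0$ as well.

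By Theorem~\ref{corr}, $C_N^X$ is a nonzero multiple of
\[
\bigl(\Psi_N^{-\theta}\circ\M\circ\Psi_N^\theta\bigr)^{m-i-1}C_N^{X_0}.
\]
This operator differentiates only in $z$, and its coefficients are regular at $w=0$. So it does not lower the order of vanishing, and $\epsilon_X(N)\ge\epsilon_{X_0}(N)$. Thus
\[
\delta_X(N)\ge\delta_{X_0}(N)+\frac{N^2}2\Bigl(\frac1{\kappa_0}-\frac1\kappa\Bigr)\longrightarrow\infty.\qedhere
\]
\end{proof}

\subsection{Neutral levels}
The following description is closely related to the coincidences of cosets in \cite{CL}. For $j=1$ see \cite[Theorem~5.9]{CFLN}.

\begin{Lemma}\label{collapse}
Let $t=1/j$ and $p=m-1-j\ge1$. Then $U_{m,\psi}\cong M(1)\otimes\W_{\psi-p}(\fsl_p,f_{\rm pr})$, where $M(1)$ is the simple rank one Heisenberg vertex algebra and the second factor is $\C$ for $p=1$.
\end{Lemma}

\begin{proof}
Let $\W'$ be the universal subregular algebra of $\fsl_{j+1}$ with the same $\psi$, realized by \eqref{FS} on $y,x_1,\dots,x_{j+1}$. Its Heisenberg field $J'$ has level $0$, so its simple quotient is $\C$. For $j+2\le i\le m$ put $\xi_i=ty+x_i-J'$. These vectors are orthogonal to $y,x_1,\dots,x_{j+1}$, and their Gram matrix $\psi\delta_{il}+t$ is nondegenerate.

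By \cite{FL}, the coefficients of the Miura operator $(t\partial+\xi_m)\cdots(t\partial+\xi_{j+2})$ freely generate an algebra $\mathcal A\cong M(1)\otimes\W^{\psi-p}(\fsl_p,f_{\rm pr})$. Genra's parabolic induction \cite[Theorem~6.1]{G2} holds at every level and is compatible with the Miura maps. It gives $\W^k\subset\W'\otimes\mathcal A$. Composing with $\W'\to\C$, we get a homomorphism $\rho\colon\W^k\to\mathcal A$. On symbols, $\rho$ is the substitution $x_1=\dots=x_{j+1}=0$, $x_i=\xi_i$ for $i\ge j+2$.

At every level, $\W^k$ contains vectors $T_a$ of charge zero and weight $a<m$ with $\sigma(T_a)=\pm e_a(x_1,\dots,x_m)$. These are the vectors called $U_a$ in the last remark of \cite[Section~3]{GK}. For $a\le p$, the symbol of $\rho(T_a)$ is $\pm e_a(\xi_{j+2},\dots,\xi_m)$. The argument $(*)$, applied in $\mathcal A$, shows that $\rho$ is surjective. Hence $\W^k$ and $\mathcal A$ have the same simple quotient.
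\end{proof}

\begin{Proposition}\label{neutral}
Two neutral algebras $U_{m,\psi}$ and $U_{n,\psi'}$ are isomorphic if and only if $(m,\psi)=(n,\psi')$ or both pairs lie in the same set $\E_i$.
\end{Proposition}

\begin{proof}
The algebra is $\C$ exactly on $\E_0$. Off $\E_0$, Lemmas~\ref{grading} and~\ref{collapse} reduce the problem to comparing the simple principal algebras $\W_{\psi-p}(\fsl_p,f_{\rm pr})$ with $\psi=(j+1)/j$. Their central charge is
\[
c=(p-1)\Bigl(1-\frac{p(p+1)}{j(j+1)}\Bigr).
\]
Such an algebra is $\C$ exactly when $c=0$, that is, when $p\in\{1,j\}$. This gives $\E_1$.

We have $c=-2$ exactly when $p=j+1$. For $p=2$ the algebra is a Virasoro algebra. For $p\ge3$ it is a simple quotient of the two-parameter algebra $\W(-2,\lambda)$. By \cite[Section~10]{L}, this quotient is the simple $\W_3$-algebra of central charge $-2$, for every $\lambda$. This gives $\E_2$.

Now let $c\ne0,-2$, and suppose that the algebras with parameters $(p,j)$ and $(p',j')$ are isomorphic. If $p=p'$, then $c$ determines $j$. If $p\ne p'$, the classification of coincidences in \cite[Section~10]{L} forces $\psi^{\pm1}=(p+p')/p$ and $(\psi')^{\pm1}=(p+p')/p'$. Both $\psi$ and $\psi'$ exceed $1$, so $p=jp'$ and $p'=j'p$. This contradicts $p\ne p'$.
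\end{proof}

\subsection{Necessity in Theorem~\ref{main}}
Let $\{X,X'\}=\{U_{m,\psi},V_{n,\chi}\}$ satisfy \eqref{KS}. If one of the two algebras is $\C$, then so is the other, and (4) holds. Assume that neither is $\C$. By Lemma~\ref{grading}, we may assume that both isomorphisms in \eqref{KS} preserve the conformal vector and the line spanned by the Heisenberg field.

Neither algebra has vectors of weight $\pm\frac12$, so neither coset is of type (i) in Section~\ref{cosets}. If one coset is of type (ii), then one of the algebras is neutral. The coset formed from that algebra shows that $X\cong X'$. Proposition~\ref{neutral} then gives (1) or (4).

It remains to consider two cosets of type (iii), with lattices $\Z(p_1,q_1)$ and $\Z(p_2,q_2)$. Both algebras are then charged, and the isomorphisms preserve charges up to sign. Each $\delta$ is an even function, by the invariant form and \eqref{VU}. Hence
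\begin{equation}\label{deltas}
\delta_{X'}(a)=\delta_X(p_1a),\qquad \delta_X(a)=\delta_{X'}(p_2a).
\end{equation}

\emph{Case $p_1=1$.} The generators of $X'$ correspond to multiples of $G^\pm\otimes e^{\pm q_1\varphi}$, possibly interchanged. The function $C_2$ is unaffected by the interchange, because $A$ and $B$ are invariant under $z\leftrightarrow w$. Comparing weights and four-point functions gives
\[
|m-n-1|=q_1^2,\qquad C_2^{X'}=\Psi_2^{q_1^2}C_2^X .
\]
By Proposition~\ref{coincide}, one of (1), (2), (3) holds.

\emph{Case $p_1>1$.} By \eqref{deltas}, both $\delta_X$ and $\delta_{X'}$ are constant on the powers of $p_1p_2$. So $U_{m,\psi}$ and $U_{n,1/\chi}$ both fall under Proposition~\ref{weights}(1), say with periods $s$ and $s'$. The zero sets of their functions $\delta$ are $s\Z$ and $s'\Z$. By \eqref{deltas} each zero set contains the other, so $s=s'$. Also by \eqref{deltas}, the two functions take the same values.

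If $s\ge2$, their least positive values are $\frac{m(s-1)}{2s}$ and $\frac{n(s-1)}{2s}$. So $m=n$, and (1) holds.

If $s=1$, then (C) holds, $U_{m,\psi}\cong\F_m$ and $V_{n,\chi}\cong\F_{n+1}$. Write $X=\F_a$ and $X'=\F_b$. The two cosets are $\F_{ap_1^2+q_1^2}$ and $\F_{bp_2^2-q_2^2}$. Comparing lowest weights in charge one gives $b=ap_1^2+q_1^2$ and $a=bp_2^2-q_2^2$. In particular $a\le b$, and (3) holds. \qed

\begin{Remark}
For $n=2$, the excluded level $\chi=0$ corresponds to $c=3$. The algebra $L^{N=2}_{c=3}$ is not in KS duality with any $U_{m,\psi}$. Indeed, it is charged, and the PBW theorem gives $\delta(a)\ge|a|$. By continuity in $c$, its four-point function is $\Psi_2A^2(1+\zeta^2)$. The proof above would therefore give $p_1=1$ and $(\bar m,\bar\theta)=(2,0)$, which is impossible.
\end{Remark}

\section{The duality of $\W_k(\fsl_m,f_{\rm sub})$ and $\W_\ell(\fsl(1|n),f_{\rm pr})$}

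\subsection{The reflection identity}

\begin{Proposition}\label{reflection}
Let $r\ge2$ be even and let $\theta=\frac{1-r}2$. Then for all $n\ge0$ and $N\ge1$,
\[
C_N^{n+r,\theta}=\Psi_N^r\,C_N^{n,1-\theta}.
\]
\end{Proposition}

\begin{proof}
Here $t=2/(r-1)$. Proposition~\ref{weights}(1), with $m=r$ and $s=1$, gives $C_N^{r,\theta}=\Psi_N^r$. Since $\theta+r=1-\theta$, this says that
\[
\M^r\bigl(\Psi_N^\theta\bigr)=(\theta)_r^N\,\Psi_N^{1-\theta}.
\]
The operator $\M$ is the same for $\theta$ and for $1-\theta$. Applying $\M^n$, we get
\[
\Psi_N^{-\theta}\M^{n+r}\bigl(\Psi_N^\theta\bigr)=(\theta)_r^N\,\Psi_N^r\cdot\Psi_N^{-(1-\theta)}\M^n\bigl(\Psi_N^{1-\theta}\bigr).
\]
The claim follows from \eqref{Cdef} and the identity $(\theta)_{n+r}=(\theta)_r(1-\theta)_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{duality}}
Write $U=U_{m,\psi}$, $U'=U_{n,1/\chi}$ and $V=V_{n,\chi}$. In all three families, the parameters $\theta$ of $U$ and $U'$ lie in $\frac12+\Z$. So these algebras are charged, and Theorem~\ref{corr} applies to them. We claim that
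\begin{equation}\label{key}
C_N^U=\Psi_N^{m-n}\,C_N^{U'}\qquad\text{for all }N .
\end{equation}
In family (A), this is Proposition~\ref{reflection} with $r=|m-n|$. In family (B), that proposition gives $C_N^U=\Psi_N^{m-1}C_N^{1,m/2}$ and $C_N^{U'}=\Psi_N^{n-1}C_N^{1,n/2}$. The last factors agree by Theorem~\ref{corr}. In family (C), we have $C_N^U=\Psi_N^m$ and $C_N^{U'}=\Psi_N^n$. This proves \eqref{key}.

Put $e=m-n-1=dq^2$. By \eqref{VU} and \eqref{key}, $C_N^U=\Psi_N^eC_N^V$. By \eqref{slope} and \eqref{VU}, $\kappa_U^{-1}=\kappa_V^{-1}+e$. Hence both $1+e\kappa_V$ and $1-e\kappa_U$ are nonzero, and Lemma~\ref{twist}(1) applies to both cosets in the theorem. They are charged algebras with the correlation functions of $U$ and of $V$, respectively. Since $e$ is odd, their generators also have the parities of those of $U$ and of $V$. Lemma~\ref{twist}(2) completes the proof. \qed

\subsection{Sufficiency in Theorem~\ref{main}}
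Case (1) is the theorem of \cite{CGN}. Case (2) is Theorem~\ref{duality} with $d=\pm1$.

In case (3), the two algebras are $\F_a$ and $\F_b$. The vector $(p_1,q_1)$ is primitive of norm $b$ in the lattice of $\F_a\otimes\F_1$. The vector $(p_2,q_2)$ is primitive of norm $a$ in the lattice of $\F_b\otimes\F_{-1}$. Taking nonzero $H_1$ and $H_2$ orthogonal to these vectors gives \eqref{KS}.

In case (4), the algebras are isomorphic by Proposition~\ref{neutral}, and \eqref{KS} holds with $H_1=H_2=\varphi$. \qed

\appendix

\section{Change of conformal vector}\label{appA}

We prove Lemma~\ref{grading}. The idea of passing to lowest weight components is taken from Moriwaki \cite{M}. Weights below refer to $L$. We have $X_0=\C\one$ and $X_{1/2}=0$. The space $X_1$ is $\C J$, except that it is $\fsl_2$ when $X=L_k(\fsl_2)$.

If $v$ has weight $s\ge1$ and $v_{(0)}=0$, then skew-symmetry gives
\[
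0=v_{(0)}L=\partial\bigl((s-1)v-\tfrac12\partial L_1v+\cdots\bigr).
\]
Since $\partial$ is injective in positive weight, $(s-1)v\in\partial X$. Apply this to the homogeneous components of $L'-L$, whose zero modes vanish. We obtain
\[
L'=L+c\one+h+\partial u,\qquad c\in\C,\quad h\in X_1,\quad h_{(0)}=0,
\]
where $u$ is a sum of vectors of weight at least $1$. The operator $h_{(1)}$ is a locally nilpotent derivation, and $h_{(1)}L=h$. After applying the automorphism $\exp(-h_{(1)})$, we may assume that $h=0$.

Now $L_0'=L_0-u_{(0)}$ and $L_1'=L_1-2u_{(1)}$. The equation $L_0'J'=J'$ shows that $J'$ has no component of weight zero. Let $a$ and $b$ be the weight one components of $J'$ and $u$. We compare the lowest components in the three relations
\[
J'_{(1)}J'\in\C^\times\one,\qquad L_0'J'=J',\qquad L_1'J'=0 .
\]
They give $a_{(1)}a\ne0$, $b_{(0)}a=0$ and $b_{(1)}a=0$. As $X_1$ is $\C J$ or $\fsl_2$, the first two conditions give $b\in\C a$, and then the third gives $b=0$.

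So $L_0'-L_0$ strictly raises weights. Hence a nonzero $L_0'$-eigenvector with eigenvalue $s$ has its lowest component in weight $s$. Sending each eigenvector to this component defines an injective homomorphism $g\colon X\to X$. It is surjective: a nonzero $v\in X_s$ is the image of the term with the smallest eigenvalue in its decomposition into $L_0'$-eigenvectors. We have $g(L')=L$ and $g(J')=a$. If $X_1=\fsl_2$, then $a$ is semisimple, and an inner automorphism moves it into $\C J$. \qed

\end{document}
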